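\documentclass{appolb}
\usepackage{amsmath}

\def\GeV{\,\mbox{GeV}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\begin{document}
\title{Production of leading neutrons at finite coherence length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Absorption of leading neutrons by the color-octet debris of the pion collision has so far been described by a survival factor which multiplies the whole pion exchange amplitude. We solve the underlying Fock-state model at arbitrary coherence length, to all orders in absorption. The multiplicative rule fails for the non-flip amplitude even at infinite coherence length. The correct factor lies between the geometric and the arithmetic means of the survival amplitudes of the projectile and the debris, so about half of the debris absorption is absent at zero angle. We bound the forward cross section for any longitudinal profile of the target. Purely absorptive rescattering also generates a single-spin asymmetry. In first order it has the sign and the order of magnitude measured at RHIC, without $a_1$ exchange.
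\end{abstract}

\section{Preface}

Reactions $hp\to Xn$, where $h$ is a proton or a virtual photon and the neutron carries a large momentum fraction $z$, give access to the pion-proton cross section \cite{kmr} and to the pion structure function \cite{kpps,chang}. The extraction requires a correction for absorption. This is made by multiplying the Born amplitude, or its square, by a function of impact parameter \cite{kmr,kpps,nsz,dp,kkmr,kpss,cgns}.

Kopeliovich, Potashnikova and Schmidt, with their collaborators, argued that the state which is absorbed is the debris of the $\pi h$ collision, a large octet-octet dipole \cite{kpps,kpss,kps}. Its survival amplitude $S_1(b)$ is considerably smaller than the survival amplitude $S_0(b)$ of the projectile. They also found that absorption produces too small a single-spin asymmetry, and attributed the observed one to $\pi$-$a_1$ interference \cite{kpssAN,kps23}.

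The use of $S_1(b)$ as a factor is justified by a long lifetime $l_c$ of the fluctuation which becomes the debris \cite{kpss}. However, $l_c$ is only about $1$~fm at $z=0.8$. Moreover, the non-flip Born amplitude is itself proportional to $1/l_c$, so terms of this order cannot be dropped at any $z$. Below we keep the longitudinal ordering of the interactions exactly. The method is familiar from coherent production on nuclei \cite{hkn}, but to our knowledge it has not been applied to this problem. It changes both the forward cross section and the conclusion about spin effects.

\section{Pion exchange at finite coherence length}

We work in the target rest frame and neglect recoil, i.e.\ corrections of relative order $1-z$. The projectile moves along the axis $\zeta$, and $\vec r=(\vec b,\zeta)$. The neutron acquires the momentum $\vec q=(\vec q_T,q_L)$, with $q_L=(1-z)m_N=1/l_c$ and $t=-\vec q^{\;2}$. Up to a common factor, which contains the amplitude of $\pi h\to X$,
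\begin{equation}
A_{p\to n}=\bar\xi_n\left[\sigma_3\,q_L\,\phi_0+\vec\sigma\cdot\vec q_T\,\phi_s\right]\xi_p\,.
\label{amp}
\end{equation}
In the Born approximation the non-flip and spin-flip amplitudes coincide,
\begin{equation}
\phi_0=\phi_s=\phi^B=\frac{e^{-\tau_0(m_\pi^2-t)/2}}{m_\pi^2-t}\,,\qquad
\tau_0=2\left[R_1^2-\alpha'_\pi\ln(1-z)\right],
\label{born}
\end{equation}
where $R_1^2$ is the slope of the vertex and $\alpha_\pi'=0.9\GeV^{-2}$. As in \cite{kpps,kpss}, the small imaginary part of the signature factor is dropped. The amplitude $\phi^B$ is the Fourier transform of the positive, decreasing function
\begin{equation}
Y(r)=\frac12\int\limits_{\tau_0}^\infty d\tau\,e^{-\tau m_\pi^2/2}\,
n_\tau(b_x)\,n_\tau(b_y)\,n_\tau(\zeta),\qquad
n_\tau(x)=\frac{e^{-x^2/2\tau}}{\sqrt{2\pi\tau}}\,.
\label{Y}
\end{equation}
Pion exchange therefore acts as the potential $V=-\vec\sigma\cdot\vec\nabla Y$.

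We adopt the space-time picture of \cite{kpps,kpss}. The projectile fluctuates in one step into a state of mass $M_X$ which contains a soft $\bar qq$ pair. The pion is absorbed by this pair, and leaves the positions, colors and light-cone momenta of the partons unchanged. Rescattering is isoscalar, spin independent and purely absorptive, and is averaged over the dipole size. We describe it by potentials $W_0(b,\zeta)$ for the projectile and $W_1(b,\zeta)$ for the fluctuation, so that $S_j=\exp(-\int d\zeta\,W_j)$. They are even in $\zeta$, decrease rapidly, and satisfy $W_1\ge W_0\ge0$. Otherwise they are arbitrary.

Let $c_0$ be the amplitude of the projectile, and $c_1$, $c_2$ those of the fluctuation before and after the charge exchange. To first order in $V$ and in the coupling $g$ of the fluctuation, the eikonal equations read
\begin{equation}
\begin{aligned}
i\partial_\zeta c_0&=-iW_0\,c_0\,,\\
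i\partial_\zeta c_1&=(q_L-iW_1)\,c_1+g\,c_0\,,\\
i\partial_\zeta c_2&=(q_L-iW_1)\,c_2+V c_1\,,
\end{aligned}
\label{eik}
\end{equation}
with $(c_0,c_1,c_2)=(1,-g/q_L,0)$ at $\zeta\to-\infty$. Integrating them in turn, we find that $e^{iq_L\zeta}c_2$ tends to $(ig/q_L)\int d\zeta\,Vu$ at $\zeta\to+\infty$. Here
\begin{align}
u(b,\zeta)&=iq_L\!\int\limits_{-\infty}^{\zeta}\! d\zeta'\,e^{iq_L\zeta'}w(b,\zeta')
=e^{iq_L\zeta}\,w-\!\int\limits_{-\infty}^{\zeta}\! d\zeta'\,e^{iq_L\zeta'}\partial_{\zeta'}w\,,
\label{u}\\
w(b,\zeta)&=\exp\Big[-\!\int\limits_{-\infty}^{\zeta}\! d\zeta'\,W_0-\!\int\limits_{\zeta}^{\infty}\! d\zeta'\,W_1\Big]
=\sqrt{S_0S_1}\;e^{\delta(b,\zeta)},
\label{w}
\end{align}
where $\delta=\int_0^\zeta d\zeta'(W_1-W_0)$, and the first integral in (\ref{u}) is adiabatically damped at $-\infty$. The function $w$ is the survival amplitude for a fluctuation created at the point $\zeta$. It rises from $S_1$ to $S_0$.

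The factor $ig/q_L$ is also present in the Born amplitude. We omit it, Fourier transform in $\vec b$, and integrate the term $\sigma_3\partial_\zeta Y$ by parts. The result is
\begin{equation}
\phi_0=\int d^3r\,e^{i\vec q\cdot\vec r}\,Y\,w\,,\qquad
\phi_s=\frac1{q_T}\int d^3r\,J_1(q_Tb)\,(-\partial_bY)\,u\,.
\label{main}
\end{equation}
These amplitudes hold at any $l_c$ and to all orders in $W_{0,1}$. The prescription of \cite{kpps,kpss,kps} corresponds to the replacement $w\to S_1$.

Consider first $l_c\to\infty$ at fixed $Y$. Since $|u-S_1e^{iq_L\zeta}|\le q_L\int_{-\infty}^\zeta d\zeta'(w-S_1)$, we have $u\to S_1$, and the spin-flip amplitude of \cite{kpss} is recovered. The non-flip one is not. Because $Y$ is even in $\zeta$, it contains the even part of $w$, which is $w_{ev}=\sqrt{S_0S_1}\cosh\delta$. From $|\delta|\le\frac12\ln(S_0/S_1)$ it follows that
\begin{equation}
\sqrt{S_0S_1}\;\le\; w_{ev}\;\le\;\tfrac12\,(S_0+S_1)\,.
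\label{means}
\end{equation}
Thus the non-flip absorption factor exceeds $S_1$ wherever $0<S_1<S_0$. The limits cannot be improved: the lower one is reached for an exchange of zero range, the upper one for a thin target. These two means are known from the absorption model of binary reactions \cite{sopk,gj,dc}. What is new is that they control the non-flip amplitude even when the fluctuation lives much longer than the interaction.

The reason is seen from the second form of Eq.~(\ref{u}). Its last term describes diffractive production of the fluctuation, followed by charge exchange. In \cite{kpss} this two-step process is what supplements the final state attenuation to the full factor $S_1$. But the diffractive step has already supplied the whole momentum $q_L$. The pion then carries no longitudinal momentum, and its non-flip coupling to the on-shell intermediate state vanishes, while the spin-flip coupling does not.

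This property does not rely on the truncation to three states, or on averaging over the dipole size. Let $H$ be the light-cone Hamiltonian of the projectile in the full Fock space, and $W$ the absorptive potential, which is diagonal in the parton positions. Let the pion couple through an operator $J$ with $[W,J]=0$. If $U$ is the evolution operator of $H-iW$, then
\begin{equation}
\partial_\zeta\left[U(\infty,\zeta)\,J\,U(\zeta,-\infty)\right]
=i\,U(\infty,\zeta)\,[H,J]\,U(\zeta,-\infty)\,.
\end{equation}
Integration by parts turns the non-flip amplitude at impact parameter $b$ into
\begin{equation}
i\int d\zeta\;Y\,\langle X|\,U(\infty,\zeta)\,[H,J]\,U(\zeta,-\infty)\,|h\rangle\,.
\label{comm}
\end{equation}
So the non-flip pion field acts at those vertices of $H$ which create or modify the soft pair. At $l_c\to\infty$ one can replace $U$ by $\exp(-\int d\zeta\,W)$. Each Fock matrix element $\langle f|[H,J]|i\rangle$ then gets the weight (\ref{w}), with $W_0$, $W_1$ replaced by $W_i$, $W_f$. If the pair is produced in several steps, e.g.\ via a gluon, $S_0$ in (\ref{means}) must therefore be read as the survival amplitude of its immediate parent. The correction is smaller if that parent is already strongly absorbed. In what follows we keep the one-step picture.

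For a thin target and $\tau_0=0$, where $Y=e^{-m_\pi r}/4\pi r$, the $\zeta$-integrals in (\ref{main}) can be done in closed form. In this case $u=S_1e^{iq_L\zeta}$ at $\zeta<0$, and $u=S_0e^{iq_L\zeta}-(S_0-S_1)$ at $\zeta>0$. Put $\epsilon^2=m_\pi^2+q_L^2$, $\tan\theta=q_L/m_\pi$ and $\zeta=b\sinh v$. A shift of the contour gives
\begin{equation}
4\pi\!\int\limits_0^\infty\! d\zeta\,Ye^{iq_L\zeta}
=\!\int\limits_0^\infty\! dv\,e^{-\epsilon b\cosh(v-i\theta)}=K_0(\epsilon b)+iL(b),
\end{equation}
where $L(b)=\int_0^\theta d\alpha\,e^{-\epsilon b\cos\alpha}$. Hence,
\begin{equation}
\begin{aligned}
\phi_0=\frac12\int\limits_0^\infty db\,b\,J_0(q_Tb)\Big\{&(S_0+S_1)K_0(\epsilon b)+i(S_0-S_1)L(b)\Big\},\\
\phi_s=\frac1{2q_T}\int\limits_0^\infty db\,b\,J_1(q_Tb)\Big\{&(S_0+S_1)\,\epsilon K_1(\epsilon b)\\[-3mm]
&-(S_0-S_1)\big[m_\pi K_1(m_\pi b)+iL'(b)\big]\Big\}.
\end{aligned}
\label{thin}
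\end{equation}
Both amplitudes have acquired phases, although $S_0$ and $S_1$ are real.

\section{Leading neutrons in DIS}

At $q_T=0$ only $\phi_0$ contributes, and the Born cross section is multiplied by $K_{abs}=|{\cal S}|^2$, where ${\cal S}=\phi_0/\phi^B$. The potentials $W_j$ are not determined by $S_j$, but this leaves little freedom in $K_{abs}$. We define $y(b,q_L)=\int d\zeta\,Y\cos q_L\zeta$, and two integrals of a function $F(b)$,
\begin{equation}
\langle F\rangle=\frac{1}{\phi^B}\int d^2b\;y(b,q_L)\,F\,,\qquad
\langle F\rangle_0=\frac{1}{\phi^B}\int d^2b\;y(b,0)\,F\,.
\end{equation}
The multiplicative rule gives ${\cal S}=\langle S_1\rangle$. Instead, for every $l_c$ and every longitudinal profile,
\begin{equation}
\big|\re{\cal S}-\langle S_+\rangle\big|\le\langle S_-\rangle_0\,,\qquad
\big|\im{\cal S}\big|\le\tfrac12\,\langle S_0-S_1\rangle_0\,,
\label{bound}
\end{equation}
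where $S_\pm=(\sqrt{S_0}\pm\sqrt{S_1})^2/4$.

Indeed, $\re\phi_0=\int d^3r\,Yw_{ev}\cos q_L\zeta$, and Eq.~(\ref{means}) is equivalent to $|w_{ev}-S_+|\le S_-$. Together with $Y\ge0$ this proves the first inequality. The second follows from $\im\phi_0=\sqrt{\vphantom{S}}\!\!\!\!\!\phantom{x}\int d^3r\,Y\,(w-w_{ev})\sin q_L\zeta$ and $|w-w_{ev}|=\sqrt{S_0S_1}\,|\sinh\delta|\le(S_0-S_1)/2$. Notice that the uncertainty $S_-$ is of second order in $S_0-S_1$, while the shift $S_+-S_1$ is of first order.

The first inequality also survives a drastic change of the model. Suppose that the debris is created exactly where the pion is absorbed, so that $u$ is replaced by $e^{iq_L\zeta}w$ in $\int d\zeta\,Vu$. By Eq.~(\ref{u}) this is what happens if the pair couples to $\partial_\zeta V$ rather than to $V$, as a derivative coupling would suggest. Then $\re\phi_0=\int d^3r\,\rho\,w_{ev}$ with $\rho=-\partial_\zeta Y\,\sin(q_L\zeta)/q_L$. We have $\int d\zeta\,\rho=y(b,q_L)$ and $\int d\zeta\,|\rho|\le-\int d\zeta\,\zeta\,\partial_\zeta Y=y(b,0)$, so the proof is unchanged. The lower bound on $K_{abs}$ is the same in both cases.

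For a Gaussian $F=e^{-b^2/2B}$, Eq.~(\ref{Y}) gives
\begin{equation}
\begin{aligned}
\langle F\rangle&=\tfrac12\,\epsilon^2B\;e^{\epsilon^2(\tau_0+B)/2}\,E_1\big(\epsilon^2(\tau_0+B)/2\big),\\
\langle F\rangle_0&=\tfrac12\,\epsilon^2B\;e^{(\epsilon^2\tau_0+m_\pi^2B)/2}\,E_1\big(m_\pi^2(\tau_0+B)/2\big),
\end{aligned}
\label{gauss}
\end{equation}
where $E_1$ is the exponential integral. As an illustration we take $q_L=0.2\GeV$ ($z\approx0.8$) and $R_1^2=0.3\GeV^{-2}$ \cite{kpps}, so $\tau_0=3.5\GeV^{-2}$. Then $\langle F\rangle=0.311$, $0.198$ and $\langle F\rangle_0=0.574$, $0.346$ for $B=10$, $5\GeV^{-2}$ respectively.

For a small photon dipole $S_0=1$. The octet-octet dipole acts as two triplet dipoles, $S_1=(1-\Gamma_d)^2$ \cite{kpps}. We choose $\Gamma_d=0.4\,e^{-b^2/2B}$ with $B=10\GeV^{-2}$, so that $S_1(0)$ is close to the value $0.4$ found in \cite{kpps}. This gives $\langle S_1\rangle=0.783$, $\langle S_+\rangle=0.884$, $\langle S_-\rangle_0=0.014$ and $|\im{\cal S}|\le0.203$. Therefore,
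\begin{equation}
0.75\le K_{abs}\le0.85\,,\qquad\mbox{instead of}\quad\langle S_1\rangle^2=0.61\,.
\end{equation}
In this example the pion structure function extracted from a given forward cross section goes down by $19$--$28\%$.

In \cite{kpps} the shortening of $l_c$ at smaller $z$ was modeled by a transition from $S_1$ to the absorption factor of the photon. Eq.~(\ref{main}) determines this dependence, and it is different for the two spin amplitudes. Write $W_1-W_0=\Gamma(b)\,n(\zeta)$, with $\int d\zeta\,n=1$. Let $\Gamma_0=\int d\zeta\,W_0$, $h(\zeta)=\int_0^\zeta d\zeta'\,n$, and $F_N=\int d\zeta\,n\cos q_L\zeta$. To first order in absorption, $w=1-\Gamma_0-\Gamma/2+\Gamma h$, and the even part of $u$ is
\begin{equation}
\begin{aligned}
\re u_{ev}&=(1-\Gamma_0-\Gamma/2)\cos q_L\zeta-\Gamma F_N/2\,,\\
\im u_{ev}&=\Gamma\Big[h\sin q_L\zeta+\int\limits_{|\zeta|}^\infty d\zeta'\,n\sin q_L\zeta'\Big].
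\end{aligned}
\label{first}
\end{equation}
The real parts of the non-flip and spin-flip partial amplitudes are thus multiplied by
\begin{equation}
1-\Gamma_0-\frac\Gamma2\qquad\mbox{and}\qquad
1-\Gamma_0-\frac\Gamma2\left[1+F_N\,\frac{\partial_by(b,0)}{\partial_by(b,q_L)}\right]
\end{equation}
respectively. The non-flip amplitude gets exactly half of the debris absorption at every $l_c$.

\section{Single neutron production in $pp$ collisions}

The bounds (\ref{bound}) also apply to a proton beam. In the hadronic representation of \cite{kpss}, $S_0=1-\Gamma_p$ and $S_1=S_0(1-\Gamma_\pi)$, where $\Gamma_{p,\pi}$ are the $pp$ and $\pi p$ elastic profiles. We take Gaussians with heights $0.63$ and $0.5$, and slopes $13$ and $10\GeV^{-2}$. These correspond to total cross sections of $40$ and $24$~mb.

With the same $q_L$ and $\tau_0$ as above, Eq.~(\ref{gauss}) gives $\langle S_0\rangle=0.773$, $\langle S_1\rangle=0.685$ and $|\im{\cal S}|\le0.084$. Further, $S_+=(S_0+S_1)/2-S_-$ and $0\le S_-\le\Gamma_\pi^2/11.6$. Hence $0.717\le\re{\cal S}\le0.737$, and
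\begin{equation}
0.51\le K_{abs}\le0.56\,,\qquad\mbox{instead of}\quad\langle S_1\rangle^2=0.47\,.
\end{equation}
The change is smaller than in DIS, because much of the absorption is due to the projectile itself. It does not resolve the conflict, pointed out in \cite{kpss}, with the normalization of the ISR data \cite{isr}.

We now turn to the spin asymmetry. Write the amplitude (\ref{amp}) as $\vec\sigma\cdot\vec a$. The cross section for proton polarization $\vec P$ is proportional to $|\vec a|^2+i\vec P\cdot(\vec a^{\,*}\times\vec a)$. At a collider the polarized proton moves along $-\hat\zeta$. In the usual convention \cite{phenix}, $A_N$ is then the coefficient of $\vec P\cdot(-\hat\zeta\times\hat q_T)$, so
\begin{equation}
A_N=\frac{2q_Lq_T\,\im(\phi_0^*\phi_s)}{q_L^2|\phi_0|^2+q_T^2|\phi_s|^2}\,.
\label{AN}
\end{equation}
A real factor $S_1(b)$ cannot create a relative phase. This is why the asymmetry caused by absorption in \cite{kpssAN} needs the imaginary part of the signature factor, and is small. In Eq.~(\ref{main}) a phase comes from the part of $w$ which is odd in $\zeta$. Such a difference between the front and the back of a target is a known source of spin asymmetries in other processes \cite{blm,sivers,ks}.

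We evaluate (\ref{AN}) to first order in absorption, where $\im(\phi_0^*\phi_s)=\phi^B\im(\phi_s-\phi_0)$ and $W_0$ drops out. We take $\Gamma=\gamma e^{-b^2/2B}$ and $n=n_{B_L}(\zeta)$. The longitudinal slope $B_L$ is smaller than $B$, since the projectile is Lorentz contracted and only the size of the target contributes to it.

The longitudinal integrals have the form
\begin{equation}
I(a,c)=\int d\zeta\,n_a(\zeta)\,\sin q_L\zeta\int\limits_0^\zeta d\zeta'\,n_c(\zeta')\,.
\end{equation}
Using $\zeta n_a=-a\,\partial_\zeta n_a$ and integrating by parts, we get
\begin{equation}
\frac{\partial I}{\partial q_L}+a\,q_LI=\frac{a}{\sqrt{2\pi(a+c)}}\;e^{-q_L^2ac/2(a+c)}\,.
\end{equation}
The solution which vanishes at $q_L=0$ is
\begin{equation}
I(a,c)=\frac1{\sqrt\pi}\,e^{-q_L^2ac/2(a+c)}\,D\Big(\frac{q_La}{\sqrt{2(a+c)}}\Big),
\end{equation}
where $D(x)=e^{-x^2}\int_0^xdv\,e^{v^2}$ is Dawson's integral.

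Consider one Gaussian component of Eq.~(\ref{Y}). For $\im\phi_0$ the $\zeta$-integral is $I(\tau,B_L)$. For $\im\phi_s$ it is $I(\tau,B_L)+I(B_L,\tau)$, as follows from (\ref{first}) after changing the order of integrations in the last term. The transverse integrals are $\gamma\lambda\,e^{-\lambda\tau q_T^2/2}$ for $\phi_0$ and $\gamma\lambda^2e^{-\lambda\tau q_T^2/2}$ for $\phi_s$, where $\lambda=B/(\tau+B)$. Collecting the terms, we arrive at
\begin{align}
A_N&=-\frac{2q_Lq_T}{q_L^2+q_T^2}\;\frac{\gamma B}{2\sqrt\pi\,\phi^B}\int\limits_{\tau_0}^\infty d\tau\,G(\tau),
\label{AN1}\\
G(\tau)&=\frac{\tau D(\kappa\tau)-B\,D(\kappa B_L)}{(\tau+B)^2}\,
\exp\Big[-\frac\tau2\Big(m_\pi^2+\frac{q_T^2B}{\tau+B}+\frac{q_L^2B_L}{\tau+B_L}\Big)\Big],
\nonumber
\end{align}
where $\kappa=q_L/\sqrt{2(\tau+B_L)}$.

This asymmetry is negative at all $q_T>0$, provided that
\begin{equation}
\frac1{\tau_0^2}+\frac{q_L^2}{\tau_0+B_L}<\frac1{B\,B_L}\,.
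\label{sign}
\end{equation}
To prove this, we use $x/(1+2x^2)\le D(x)\le x$. The upper bound is evident from the definition. The lower one holds because $D'=1-2xD$, while $f=x/(1+2x^2)$ satisfies $f'\le1-2xf$ and $f(0)=D(0)$. It follows that $\tau D(\kappa\tau)\ge\kappa/(\tau^{-2}+2\kappa^2)$ and $B\,D(\kappa B_L)\le\kappa BB_L$. Since $\tau^{-2}+2\kappa^2$ decreases with $\tau$, condition (\ref{sign}) ensures that $G(\tau)>0$ for all $\tau\ge\tau_0$.

For an estimate we keep $\gamma=0.5$ and $B=10\GeV^{-2}$. We take $B_L=4\GeV^{-2}$, the slope of vector meson electroproduction at high $Q^2$ quoted in \cite{kpps}. With $R_1^2=4\GeV^{-2}$, the value used for $A_N$ in \cite{kpssAN}, condition (\ref{sign}) holds for all $z\ge0.6$. At $q_L=q_T=0.2\GeV$ we have $\tau_0=11\GeV^{-2}$ and $\phi^B=5.8\GeV^{-2}$. Tabulated values of $D(x)$ give
\begin{center}
\begin{tabular}{c|cccccc}
$\tau$ (GeV$^{-2}$) & 11 & 22 & 44 & 88 & 176 & 352\\ \hline
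$\tau\,G(\tau)$ & 0.048 & 0.133 & 0.178 & 0.126 & 0.041 & 0.005
\end{tabular}
\end{center}
Simpson's rule in $\ln\tau$ yields $\int d\tau\,G\approx0.36$, so $A_N\approx-0.09$. For $R_1^2=0.3\GeV^{-2}$ one has to add the interval $3.5<\tau<11\GeV^{-2}$. There $\tau G=-0.024$ and $-0.002$ at $\tau=3.5$ and $6.2\GeV^{-2}$, and the net contribution is only $0.003$. With $\phi^B=8.4\GeV^{-2}$ this gives $A_N\approx-0.06$.

The PHENIX experiment measured $A_N=-0.08\pm0.02$ at $z\approx0.8$, for transverse momenta up to about $0.2\GeV$ \cite{phenix}. Our estimate omits recoil and higher orders of absorption, so we claim agreement only in sign and order of magnitude. This is enough to show that absorption cannot be neglected as a source of $A_N$. Since $\pi$-$a_1$ interference alone was found to describe the data \cite{kpssAN}, the two contributions can hardly both be as large as estimated. Eq.~(\ref{AN1}) also predicts an asymmetry in DIS on a transversely polarized proton, with $\Gamma$ given by the 4-quark profile.

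Unlike the lower bound on the cross section, the sign of $A_N$ depends on how the debris is formed. In the local variant of Sect.~3, at $q_L\to0$ and small $q_T$, the product $iq_L\phi_0$ tends to $\int d^3r\,Y\partial_\zeta w>0$, while $\phi_s$ is real and positive. Eq.~(\ref{AN}) then gives $A_N>0$. The negative sign thus relies on the fluctuation being formed before the pion is absorbed.

\section{Summary}

We solved the Fock-state model of debris absorption at arbitrary coherence length, with the result given by Eq.~(\ref{main}). The usual survival factor is recovered only for the spin-flip amplitude, and only at $l_c\to\infty$. In the same limit the non-flip amplitude is suppressed by a mean of the survival amplitudes before and after the creation of the soft pair. This leads to bounds on the forward cross section which hold for any longitudinal profile and to all orders in absorption. For typical parameters the cross section rises by at least $20\%$ in DIS and $9\%$ in $pp$ collisions.

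The same ordering of interactions generates a single-spin asymmetry. We derived it in first order in absorption, proved that it is negative under condition (\ref{sign}), and found it comparable with the measured one. These results are obtained within the eikonal model with a static nucleon and one-step formation of the debris. A fit to data, which we have not attempted, should include recoil, intermediate gluon states and the other isovector exchanges.

\end{document}
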